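\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{defin}[equation]{Definition}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\CP{\mathbb{CP}^\infty}
\def\cH{\mathcal H}
\def\cP{\mathcal P}
\def\cM{\mathcal M}
\def\bM{\mathbf M}
\def\la{\langle}
\def\ra{\rangle}
\def\ab{\bar\alpha}
\def\eps{\epsilon}
\def\ev{\mathrm{ev}}
\def\od{\mathrm{odd}}
\def\im{\operatorname{im}}
\def\Ext{\operatorname{Ext}}

\begin{document}
\title{The connective $K$-theory of $K(\Z/p,2)$ via power operations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Connective $K$-theory, Eilenberg-MacLane spaces, power operations}

\begin{abstract}
We give a short proof, at all primes, of the theorem of Davis and Wilson which determines $ku^*(K(\Z/p,2))$ as a $ku^*$-module. A power operation produces generators together with exact formulas for multiplication by $p$, and the heights of the $v$-towers follow from these formulas. The mod-$p$ connective $K$-theory of the space is not used.
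\end{abstract}
\maketitle

\section{Main results}\label{intro}

The connective $K$-theory of $K_2=K(\Z/p,2)$ arose, for $p=2$, in Wilson's work \cite{W} on Spin manifolds, and was determined at all primes by Davis and Wilson \cite{DW}. Their proof, the only one known to us, uses the Adams spectral sequence. They split $H^*(K_2)$ over $E[Q_0,Q_1]$, find the differentials and exotic extensions by numerical elimination against $k(1)^*(K_2)$, and exclude further extensions by matching all of $k(1)^*(K_2)$ with eight families of classes. The calculation of $k(1)^*(K_2)$ is a separate paper \cite{DRW}. In the proof given here, a Koszul complex replaces the splitting, and $k(1)^*(K_2)$, the elimination, and the matching are not needed. We construct the extensions first, each from an earlier one by a power operation.

Let $\ell$ be the Adams summand, which is called $ku$ in \cite{DW}. Its coefficient ring is $R=\Z_{(p)}[v]$, with $|v|=-2(p-1)$. Cohomology is reduced unless we say otherwise. A module is \emph{trivial} if $p$ and $v$ annihilate it. Let $\nu$ be the $p$-adic valuation, with $\nu(0)=\infty$. Put $k_0=1$ for odd $p$ and $k_0=2$ for $p=2$, and
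$$h_t=p^t-t,\qquad N_t=p^{t+1}-p^t.$$
Generators are named by monomials in $y$, $y_t=y^{p^t}$, $z_t$, and $q$, where $|y|=2$, $|z_t|=2p^{t+1}+2$, and $|q|=2p+1+2k_0(p-1)$. Multiplying a module by a monomial shifts its grading.

\begin{defin}\label{AB}
Start with $A_0=\F_pz_0$ and $B_k=0$ for $k<k_0$. For $k\ge k_0$, the generators of $B_k$ are $z_k$ and those of $z_{k-1}^{p-1}B_{k-1}$ and $y_{k-1}^{p-1}B_{k-1}$. The relations are
$$v^{h_k}z_k=0,\qquad pz_k=vz_{k-1}^p,$$
and those of the two copies, with $v^{N_{k-1}}z_k$ added to the formula for $p\cdot y_{k-1}^{p-1}z_{k-1}$. For $k\ge1$, $A_k$ is defined in the same way from $z_k$, $z_{k-1}^{p-1}B_{k-1}$, and $y_{k-1}^{p-1}A_{k-1}$, with $p^k$ in place of $h_k$. If $B_{k-1}=0$, read $z_{k-1}^p$ as $0$.
\end{defin}

For example, when $p=2$, $A_3$ has $v$-towers of heights $2,8,4,2,1$ on $z_2^2$, $z_3$, $y_2z_2$, $y_1y_2z_1$, $y_0y_1y_2z_0$.

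\begin{thm}[Davis--Wilson]\label{evthm}
Let $\cM_k$ be the set of monomials in the $y_i$ and $z_i$, $i\ge k$, with exponents less than $p$, whose factor of index $k$ is neither $y_k^{p-1}$ nor $z_k^{p-1}$. Let $\cM_k^A$ consist of those involving no $z_i$, and $\cM_k^B$ of the rest. Then $\ell^{\ev}(K_2)$ is the direct sum of a trivial module and
$$\bM=\bigoplus_{k\ge1}\Bigl(\bigoplus_{M\in\cM_k^A}M\cdot A_k\oplus\bigoplus_{M\in\cM_k^B}M\cdot B_k\Bigr).$$
\end{thm}

\begin{defin}
For $l>k\ge1$, the module $S_{k,l}$ has generators $z_{j,l}=z_j(z_j\cdots z_{l-1})^{p-1}$ for $k_0\le j<l-k+k_0$, and relations $v^{k+1}z_{j,l}=0$, $pz_{k_0,l}=0$, and $pz_{j,l}=vz_{j-1,l}$ for $j>k_0$.
\end{defin}

\begin{thm}[Davis--Wilson]\label{oddthm}
The module $\ell^{\od}(K_2)$ is the direct sum of a trivial module and
$$\bigoplus_{i\ge1}\ \bigoplus_{l\ge\nu(i)+2}\ \bigoplus_Z\ qy_1^{i-1}Z\cdot S_{\nu(i)+1,l},$$
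where $Z$ runs over the monomials in $z_l,z_{l+1},\ldots$ with exponents less than $p$, that of $z_l$ being less than $p-1$.
\end{thm}

The module $\ell_*(K_2)$ is then given by the duality $\ell_*(K_2)\approx\operatorname{Hom}(\ell^{*+2p}(K_2),\Z/p^\infty)$ of \cite{DG}.

We will use a closed form of $\bM$. If $c=\sum c_ip^i$ in base $p$, let $z^{(c)}=\prod z_i^{c_i}$. For $n\ge1$, $c\ge0$, and $0\le t\le\min(\nu(n),\nu(c))$, let
$$\la n,c,t\ra=y^{n-p^t}z_tz^{(c)}.$$
For $t\ge1$, give this symbol the \emph{left child} $\la n-N_{t-1},c+N_{t-1},t-1\ra$ and the \emph{right child} $\la n,c,t-1\ra$. The symbols then form binary trees, whose roots are the $Mz_k$ with $M\in\cM_k$. The generators of $\bM$ are the symbols with $t\ge k_0$, and those with $c=0$ and $p\mid n$. Its relations say that $\la n,c,t\ra$ is killed by $v^{p^t}$, and by $v^{h_t}$ if $c>0$, and that
\begin{equation}\label{rel}
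p\la n,c,t\ra=v\la n-N_{t-1},c+N_{t-1},t-1\ra+v^{N_t}\la n,c,t+1\ra.
\end{equation}
Terms which are not generators are omitted; the last term occurs just for right children.

In Section \ref{E2sec} we adjoin $p/v$ to $\ell$ and compute the $E_2$-term of the resulting Bockstein spectral sequence. Section \ref{ysec} treats the powers of $y$. The main step is Section \ref{extsec}, where we realize (\ref{rel}). Section \ref{diffsec} deduces the remaining differentials, and Section \ref{endsec} completes the proofs.

Several ideas come from earlier work. Both theorems, and the use of Browder's result for the powers of $y$, are from \cite{DW}. Forcing differentials from a knowledge of the periodic theory is the strategy of \cite{DRW}. Relations among the $z_t$ in $BP$-cohomology were found by Tamanoi \cite{Tam}. Lemma \ref{delta} is a connective version of the formula for $\delta(px)$ which shows that Frobenius kills $p$-torsion in a $\lambda$-ring or $\delta$-ring (\cite{Cl}, \cite[Lemma 2.28]{BS}). The use of power operations to propagate relations and differentials is developed in \cite{BMMS}.

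\section{The $E_2$-term of a Bockstein spectral sequence}\label{E2sec}

We complete $\ell$ and $R$ at $p$, which does not change $\ell^*(K_2)$. We write $\doteq$ for equality up to a $p$-adic unit, $\beta$ for the integral Bockstein, and $P^j$ for $\mathrm{Sq}^{2j}$ when $p=2$. For an $\ell$-module $F$, we abbreviate $F^*(K_2)$ to $F^*$. The connecting map $\partial:(F/v^r)^*\to F^*$ has image $\ker v^r$, and $\partial(Y\bmod v^{r-1})=v\,\partial Y$. A bar denotes reduction to mod-$p$ cohomology. For an integral class $\omega$, the class $\partial\omega\in\ell^*$ reduces mod $v$ to a unit times $\beta P^1\bar\omega$, so $\overline{\partial\omega}\doteq Q_1\bar\omega$.

We use the following known results.

\smallskip\noindent(I1) (\cite{Car}, \cite{Ser}) Let $H$ be the unreduced mod-$p$ cohomology of $K_2$, with fundamental class $y$. Let $u_0=Q_0y$, $u_{i+1}=P^{p^i}u_i$, and $z_i=Q_0u_{i+1}$. For odd $p$, $H$ is free graded commutative on $y$, the $u_i$, and the $z_i$. For $p=2$, it is polynomial on $y$ and the $u_i$, and $z_i=u_i^2$. The $u_i$ and $z_i$ are primitive and vanish on $\CP\to K_2$, and
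$$Q_1y=u_1,\quad Q_1u_0=-z_0,\quad Q_1u_1=0,\quad Q_1u_{i+2}=z_i^p,\quad Q_1z_i=0.$$
Also $\sum_jP^jz_t=z_t+z_{t-1}^p+z_{t+1}+z_t^p$, the second term being absent if $t=0$.

\smallskip\noindent(I2) (\cite{Br}) For $n>0$ with $k=\nu(n)\ge1$, let $\ab_n$ be $y^{n-1}u_0$, plus $y^{n-2}u_1$ if $p=2$. The $Q_0$-homology of $H$ has a basis consisting of $1$ and these $y^n$ and $\ab_n$, and the $(k+1)$st Bockstein of $y^n$ is a unit times $\ab_n$. Thus $\ab_n$ has an integral lift $\alpha_n$ of order $p^{k+1}$, with $p^k\alpha_n\doteq\beta y^n$, and $H^*(K_2;\Z)$ is the direct sum of these cyclic groups and a group killed by $p$. We also put $\alpha_1=\beta y$.

\smallskip\noindent(I3) (\cite{AH}) The space $K_2$ is acyclic for periodic $K$-theory. Hence $\ell^d(K_2\wedge X)=0$ for $d\le0$ and every pointed space $X$.

\smallskip\noindent(I4) The spectrum $\ell$ is an $E_\infty$ ring \cite{MS}, and maps $F\to F'$ of $\ell$-modules are computed by a spectral sequence starting from $\Ext_R(\pi_*F,\pi_*F')$ \cite[IV.4.1]{EKMM}. In particular, if $\pi_*F$ has projective dimension at most $1$, every homomorphism $\pi_*F\to\pi_*F'$ is realized, and uniquely so if both are concentrated in even gradings.

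\smallskip
Let $B=B\Sigma_p$. Recall that $\ell^*(B_+)=R[[s]]/(s(p-vs))$, where $s$ is the Euler class of the reduced complex permutation representation, and $p-vs$ is the transfer of $1$ from $\Sigma_{p-1}$. Let $G=\Sigma^{2p-2}F(B,\ell)$, let $\iota:\ell\to G$ be given by $s$, and let $\tau$ act on $G$ as multiplication by $s$. Then
$$G^*=\ell^{*+2p-2}(K_2\wedge B),\qquad \pi_*G=R[\tau]/(p-v\tau),\qquad |\tau|=2p-2.$$

\begin{lem}\label{G}
{\rm(a)} $G$ is a homotopy commutative and associative $\ell$-ring spectrum with unit $\iota$.

{\rm(b)} If $\eta\in G^*$ and $x\in\ell^*$ satisfy $\tau\eta=\iota x$, there is $x'\in\ell^*$ with $px'=x$ and $v\iota x'=\eta$.

{\rm(c)} For $w\in\ell^{\ev}$ there is an $R$-linear map $G^*\to\ell^*$, $\eta\mapsto\eta*w$, such that $(\iota x)*w=xw$ and $v\iota(\eta*w)=v\eta w$. In particular, $\ker\iota$ annihilates $\ell^{\ev}$.
\end{lem}

\begin{proof}
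The module $\pi_*G$ has projective dimension $1$, and
$$\pi_*(G\wedge_\ell G)=R[\tau_1,\tau_2]/(p-v\tau_1,p-v\tau_2)$$
is the direct sum of $\pi_*G$ and the ideal $(\tau_1-\tau_2)$, which is killed by $v$.

(a) Let $X$ be the homotopy orbit space of the $(p-1)$st roots of unity acting on $K(\Z_p^\wedge,2)$. The $E_\infty$ ring $\Gamma=F(X_+,\ell)$ has homotopy $R[[\tau]]$, and $G\simeq\Gamma/(p-v\tau)$ by (I4). By \cite[\S3]{St}, this quotient has an associative unital product, whose commutator is the smash square of the connecting map followed by an element of $\pi_2G$. That element is divisible by $v$. So the commutator is $v\Delta$, where $\Delta$ is a map of even degree from $G\wedge_\ell G$ to $G$ which is zero on homotopy. By (I4), $\Delta$ lies in $\Ext^2$, which is killed by $v$.

(b) The maps $(p,v\iota)$ and $(\iota,-\tau)$ give an exact sequence $0\to R\to R\oplus\pi_*G\to\pi_*G\to0$. By (I4) they give a cofiber sequence.

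(c) By (I2), $p\ell^{\ev}\subset v\ell^{\ev}$. Choose $w_j$ with $w_0=w$ and $pw_j=vw_{j+1}$, and realize $\tau^j\mapsto w_j$ by an $\ell$-module map $G\to\Sigma^{|w|}F(K_2,\ell)$. With the diagonal of $K_2$, it induces maps $(F\wedge_\ell G)^*\to F^*$, natural in $F$. The case $F=\ell$ defines $\eta*w$. For $F=G$, the images of $\eta$ under the two unit maps $G\to G\wedge_\ell G$ are sent to $\iota(\eta*w)$ and $\eta w$. The difference of the unit maps is killed by $v$, by (I4).
\end{proof}

The Postnikov section $\ell/v^r$ is an $E_\infty$ ring, so $G/v^r$ is homotopy commutative, and $\partial$ reduced mod $v^r$ is a derivation of $(G/v^r)^*$ \cite[\S3]{St}. The connective cover of $G/v$ is $H\F_p$, so the unreduced $G/v$-cohomology ring of $K_2$ is $H[\tau]$. Explicitly, $\tau^jx$ is the integral class $\beta(\sigma_{j+1}x)$ on $B\times K_2$, where $Q_0\sigma_j=s^j$ and $Q_1\sigma_j=-s^{j+1}$. Applying $Q_1$ to this class shows that $\partial$ mod $v$ is a unit times
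$$d=Q_1+\tau Q_0.$$
Let $\cH$ be the homology of $(H[\tau],d)$. An element $x$ of $\ell^*$, of $G^*$, or of $(G/v^r)^*$ with $r\ge2$ has a class $[x]\in\cH$.

\begin{thm}\label{E2}
The algebra $\cH$ is free on $1$ and a class $q$ over
$$\F_p[\tau,y^p,z_t:t\ge k_0]\big/(\tau z_{k_0},\ z_t^p+\tau z_{t+1}:t\ge k_0).$$
A basis of $\cH$ consists of the even monomials $y^a\tau^jz^{(b)}$ with $p\mid a$ and $\nu(b)-j\ge k_0$, and the odd monomials
$$q_{n,c,t}=\tau^{t-k_0}qy^{n-p}z^{(c)},\qquad p\mid n,\quad n>0,\quad k_0\le t\le\nu(c).$$
\end{thm}

Note that $|q_{n,c,t}|=2n+1+t|\tau|+|z^{(c)}|$. We call $t=\nu(b)-j$ the \emph{level} of an even monomial. If $b>0$, the monomial equals $\pm y^az_tz^{(b-p^t)}$. Multiplication by $\tau$ lowers the level by one, and kills level $k_0$.

\begin{proof}
Let $w=dy=u_1+\tau u_0$. Define the cycle $q$ to be $y^{p-1}w$ for odd $p$, and $u_2+u_0^3+\tau yu_1+\tau^2\ab_2$ for $p=2$. Let $H'$ be the subalgebra generated by $\tau,y,u_0,\ldots,u_{k_0}$ and all the $z_t$. It is a tensor product of three complexes. The first is generated by $y$ and $w$. The second is generated by $u_0$ and $z_0=-du_0$, and has homology $\F_p$. The third is polynomial on the cycles $\tau,z_1,z_2,\ldots$ for odd $p$, and on $\tau,q,z_3,z_4,\ldots$ for $p=2$. When $p=2$,
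\begin{equation}\label{z1}
z_1=d(yu_1+\tau\ab_2),
\end{equation}
and so $q^2$ is homologous to $z_2$. In both cases the homology of $H'$ is free on $1$ and $q$ over $\F_p[\tau,y^p,z_t:t\ge k_0]$.

Now $H[\tau]$ is the Koszul complex over $H'$ on the cycles $du_{t+1}=z_{t-1}^p+\tau z_t$, $t\ge k_0$. Those with $t>k_0$ form a regular sequence in $\F_p[\tau,z_t:t\ge k_0]$, and the quotient is free over $\F_p[\tau]$ on the $z^{(b)}$ with $p^{k_0}\mid b$. The remaining one has class $\tau z_{k_0}$, which acts injectively on this quotient, sending $z^{(b-p^{k_0})}$ to $\pm\tau^{\nu(b)-k_0+1}z^{(b)}$.
\end{proof}

\begin{lem}\label{bdry}
{\rm(a)} If a boundary of odd grading has positive degree in $\tau$, its leading coefficient is in $\im Q_0$. Hence no nonzero combination of the $q_{n,0,t}$ is homologous to an element of $H$.

{\rm(b)} A boundary which lies in $H$ is in $Q_1(\ker Q_0)$, modulo the classes $y^{n-2}z_1$ with $n$ even if $p=2$.
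\end{lem}

\begin{proof}
Write the boundary as $d\xi$, where $\xi$ has leading term $\tau^m\xi_m$ and $m$ is minimal. If $Q_0\xi_m\ne0$, it is the leading coefficient of $d\xi$. Otherwise use (I2) and the cycles $d(\tau^{m-1}x)$, $\tau^my^n$, and $q_{n,0,m}$, whose leading terms are $\tau^mQ_0x$, $\tau^my^n$, and $\tau^m\ab_n$. Minimality forces $m=0$, unless $p=2$, $m=1$, and $\xi_1\equiv\ab_n$ mod $\im Q_0$. In that case subtract $y^{n-2}$ times (\ref{z1}).
\end{proof}

From now on we discard the summand $\F_p[\tau]$ of $\cH$ which comes from the base point. Let $Z_r$, $Z_\infty$, and $D_r$ be the sets of classes $[x]$ with $x$ in $(G/v^r)^*$, in $G^*$, and in $\ker v^r\subset G^*$, respectively. Since boundaries lift to $\ker v$, a cycle lifts to $G^*$ just when its class is \emph{permanent}, that is, in $Z_\infty$. We have $Z_2=\cH$, $D_1=0$, and isomorphisms
$$d_r:Z_r/Z_{r+1}\to D_r/D_{r-1},\qquad d_r[Y]=[\partial Y],$$
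of degree $r|\tau|+1$. By (I3), $\ell^*$ and $G^*$ are bounded below, so they are $v$-torsion and, by induction, finite in each grading. Since $\ell$ and $G$ are the homotopy limits of their quotients by powers of $v$, no nonzero element is infinitely divisible by $v$. Hence $\bigcap Z_r=Z_\infty=\bigcup D_r$.

\section{Differentials on the powers of $y$}\label{ysec}

A \emph{power sequence} consists of classes $Y_j\in(G/v^{j+1})^*$, $j\ge0$, such that $Y_0=y^i$ for some $i\ge1$, and $Y_j$ lifts $Y_{j-1}^p$. The lifts exist because
\begin{equation}\label{Leib}
\partial(Y_{j-1}^p)\equiv pY_{j-1}^{p-1}\partial Y_{j-1}\pmod{v^j}
\end{equation}
and $p=v\tau$. For $n=ip^k$ with $p\nmid i$ and $k\ge1$, choose such a sequence and put $\rho_n=\partial Y_k$.

\begin{thm}\label{rho}
We have $v^{k+1}\rho_n=0$ and $d_{k+1}(y^n)=[\rho_n]\doteq q_{n,0,k+1}$. In particular, $q_{n,0,t}$ is permanent if $t>\nu(n)$.
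\end{thm}

We first prove a lemma which will also be used in Section \ref{extsec}.

\begin{lem}\label{eps}
If $k=\nu(n)\ge1$, there are $\eps_j=\eps_j(n)\in\ell^*$, $j\ge0$, with
$$\eps_0=\partial\alpha_n,\qquad p\eps_j=v\eps_{j+1},\qquad \eps_j=0\text{ for }j>k,\qquad v\iota\eps_j=0.$$
If $p=2$, we may take $\bar\eps_1=y^{n-2}z_1$.
\end{lem}

\begin{proof}
By (I4), the ideals $(p,v)^j$ are realized by a tower of $\ell$-modules $J_j$, whose cofibers are wedges of suspensions of $H\F_p$. The Adams tower of $\ell$ therefore maps to it. In the Adams spectral sequence for $\ell^*$, the class $y^p$ is in $E_2$, so $y^n$ survives to $E_{k+1}$ by the Leibniz rule. Hence $y^n$ lifts to $Y\in(\ell/J_{k+1})^*$.

The maps from $\ell/J_{k+1}$ to suspensions of $\ell$ form $\Ext_R^2(R/(p,v)^{k+1},R)$, the part of $R/(p^\infty,v^\infty)$ killed by $(p,v)^{k+1}$. Let $\eps_j$ be the image of $Y$ under $p^{j-k-1}v^{-j-1}$. For $j=0$ this map factors through $\ell/(p^{k+1},v)$, so $\eps_0\doteq\partial\alpha$, where $\alpha$ is the Bockstein of a mod-$p^{k+1}$ lift of $y^n$. Since $p\alpha\doteq p\alpha_n$, we may rescale and replace $\eps_0$ by $\partial\alpha_n$. Then $v\iota\eps_j=\tau^jv\iota\eps_0=0$.

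Let $p=2$. The relation $2\eps_0=v\eps_1$, read in filtration $1$ of the Adams $E_2$-term, gives $x\in H$ with $Q_0x=\bar\eps_0$ and $Q_1x=\bar\eps_1$. Now $\bar\eps_0=Q_0(y^{n-1}u_1)$, so $\bar\eps_1\equiv Q_1(y^{n-1}u_1)=y^{n-2}z_1$ modulo $Q_1(\ker Q_0)$. Correct $\eps_1$ by an element of $\partial H^{2n+3}(K_2;\Z)$; these are killed by $2$ and $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rho}]
The inclusion $(p,v)^2\subset v^2\pi_*G$ gives a map $\ell/J_2\to G/v^2$. Compute $d_2(y^p)$ from the image of the class $Y$ above. The bottom class $p^2$ of $J_2$ maps to $v^2\tau^2$, so we obtain a cycle of degree $2$ in $\tau$ whose leading coefficient is the second Bockstein of $y^p$. By Lemma \ref{bdry}(a), it is not a boundary. The only monomial in its grading is $q_{p,0,2}$. The case $k=1$ follows, since $d_2$ is a derivation. For $k\ge2$, the left side of (\ref{Leib}) with $j=k$ is $v\partial Y_k$. Reducing mod $v^2$ gives $[\partial Y_k]=\tau y^{n-n/p}[\partial Y_{k-1}]$.
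\end{proof}

\section{Extensions}\label{extsec}

This section is devoted to the following result.

\begin{thm}\label{extthm}
There is an $R$-linear map $f:\bM\to\ell^{\ev}$ such that $f\la n,0,0\ra\doteq\partial\alpha_n$, and $f\la n,c,t\ra$ reduces to a unit times $y^{n-p^t}z_tz^{(c)}\in H$ for $t\ge1$. Moreover, $v^{h_t}\iota f\la n,c,t\ra=0$ for every generator.
\end{thm}

A Thom class for the permutation representation gives a multiplicative power operation $\cP:\ell^{2m}(X)\to\ell^{2mp}(X\wedge B_+)$ \cite[Ch.~VIII]{BMMS}, with
\begin{equation}\label{add}
\cP(x+x')=\cP x+\cP x'+(p-vs)\sum_{0<i<p}\tfrac1p\tbinom pi x^i(x')^{p-i}.
\end{equation}
We choose the Thom class so that $\cP v=v^p$. This is possible because $\cP v/v^p$ lies in the pro-$p$ group $1+\Z_p^\wedge vs$, where it has a $(p-1)$st root. For $x\in\ell^{\ev}$, write $\cP x=x^p+\theta x$ with $\theta x\in G^*$. Then $\theta(vx)=v^p\theta x$.

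\begin{lem}\label{delta}
If $x\in\ell^{\ev}$ and $\theta(px)=\iota g$, there is $x'\in\ell^{\ev}$ with
$$px'=g-(1-p^{p-1})vx^p\quad\text{and}\quad v\iota x'=v\theta x.$$
In particular, $[x']=[\theta x]$.
\end{lem}

\begin{proof}
By (\ref{add}), $\cP(p)=p^p+(1-p^{p-1})vs$, and so $\theta(px)=(1-p^{p-1})v\iota(x^p)+p\theta x$. Apply Lemma \ref{G}(b) to $\eta=v\theta x$.
\end{proof}

For $x\in H$ of grading $2m$ or $2m+1$, let $\Pi x=\sum_j\tau^jP^{m-j}x$. By Steenrod's construction of the $P^j$, if $x\in\ell^{\ev}$, then $\theta x$ reduces mod $v$ to a unit times $\bar\theta\bar x=(\Pi\bar x-\bar x^p)/\tau$. The Cartan formula gives $\Pi(y^px)=\Pi(y^p)\Pi x$, and $\Pi(y^p)$ is the cycle $y^{p^2}+\tau^py^p$, plus $\tau z_0$ if $p=2$.

\begin{lem}\label{red}
If $\bar x\doteq y^az_t$ with $p\mid a$ and $t\ge1$, then $[\theta x]\doteq y^{pa}z_{t+1}$. If $p$ is odd and $x\doteq\partial\alpha_n$, then $[\theta x]\doteq y^{pn-p}z_1$.
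\end{lem}

\begin{proof}
We have $\bar\theta(y^az_t)=y^{pa}\bar\theta z_t+\bar\theta(y^a)\Pi z_t$. Here $\bar\theta(y^a)$ is a cycle, and by (I1)
$$\bar\theta z_t=z_{t+1}+\tau^{p^{t+1}-1}du_{t+1},\qquad \Pi z_t=du_{t+2}+\tau^{p^{t+1}}du_{t+1}.$$
This proves the first statement. The second holds for $n=1$, as $\bar\theta z_0=z_1+\tau^pz_0$. For $n=p$, the only monomial of the right grading which vanishes on $\CP$ is $y^{p^2-p}z_1$. The ideal $(\tau,z_0,u_0,u_1,u_2)$ contains the boundaries of that grading, and modulo it $\bar\theta(Q_1\ab_p)\equiv-y^{p^2-p}z_1$. In general,
$$\bar\theta(Q_1\ab_n)=\Pi(y^{n-p})\,\bar\theta(Q_1\ab_p)+\bar\theta(y^{n-p})\,(d\ab_p)^p,$$
and $\tau z_1=0$ in $\cH$.
\end{proof}

Lemma \ref{delta} will carry the relation (\ref{rel}) for $t$ to the relation for $t+1$. The next lemma supplies the relation for $t=0$.

\begin{lem}\label{bottom}
Let $n$ be a power of $p$.

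{\rm(a)} If $x\doteq\partial\alpha_n$, then $v^{p-1}\theta x=0$.

{\rm(b)} If $n>1$, every $x\in\ker\iota$ of grading $2n+2p$ is a multiple of $p\,\partial\alpha_n$.

{\rm(c)} If $x\in\ell^*$ and $[x]\doteq z_{k_0}$, then $v^hx\ne0$, where $h=h_{k_0}$.
\end{lem}

\begin{proof}
(a) The operation $\cP$ is defined and natural for nonunital $E_\infty$ $\ell$-algebras. On the fiber $v\ell$ of $\ell\to\ell/v$, it sends $v\cdot x$ to $v\cdot v^{p-1}\cP x$. The fiber of $v\ell\to\ell$ is $F(S^1,\ell/v)$, and its map to $v\ell$ is $\partial$. Steenrod's construction on $\Sigma K_2$ therefore gives
$$v^{p-1}\theta x\doteq\partial(\Pi\ab_n).$$
In particular, $\Pi\ab_n$ is a cycle, and we must show that its class is permanent. This class is a combination of the $q_{n',0,t}$. For $n\le p$ that is forced by the grading, and in general $\Pi\ab_n=\Pi(y^p)^{n/p-1}\Pi\ab_p$. The grading is $2pn+1$, so $n'=pn-t(p-1)$. Hence $\nu(n')=\nu(t)<t$, and Theorem \ref{rho} applies.

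(b) Repeated use of Lemma \ref{G}(b) with $\eta=0$ gives $\zeta_0,\zeta_1,\ldots$ with $x=p\zeta_0$ and $v\zeta_i=p\zeta_{i+1}$. They are eventually zero by (I3). Take a shortest such sequence, with last nonzero term $\zeta_j$. Then $\zeta_j\in\ker v$, so $\zeta_j\in\partial H^{2n'+1}(K_2;\Z)$ with $n'=n-j(p-1)$. If $j=0$, we are done by (I2). If $j>0$, then $p\zeta_j\ne0$, since otherwise $\zeta_j$ could be dropped. So $p\mid n'$ and $p\zeta_j=ap\eps_0(n')$ for some integer $a$. Since $\nu(n')=\nu(j)<j$, we have $\eps_j(n')=0$. The classes $\zeta_i-a\eps_{j-i}(n')$, $i<j$, thus form a shorter sequence, a contradiction.

(c) Suppose $v^{h-1}x=\partial\omega$. Since $h\ge2$, $\bar\omega\in H$ is a cycle. Its grading is odd and less than $|qz_{k_0}|$, so it is a boundary by Lemma \ref{bdry}(a). Hence $v^{h-1}\iota x=\partial\bar\omega=0$, and $z_{k_0}\in D_{h-1}$. For $p=2$, this group is $D_1=0$. For odd $p$, a $d_r$ hitting $z_1$ with $2\le r\le p-2$ could only start on $q_{p,0,p-r}$, which is permanent.
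\end{proof}

To change the exponent of $y$, we use the action of $\CP$ on $K_2$.

\begin{lem}\label{cap}
For $j\ge0$ there are $R$-linear operators $\gamma_j$ on $F^*((K_2)_+)$, natural in the $\ell$-module $F$, such that $v^{p^{\nu(j)}}\gamma_j=0$ for $j>0$. On $H$, $\gamma_j(y^aw)\doteq\binom ajy^{a-j}w$ for every polynomial $w$ in the $u_i$ and $z_i$.
\end{lem}

For $F=\ell$, $\ell/v$, or $G$, the operators preserve the reduced group, which is the torsion subgroup.

\begin{proof}
The Pontryagin ring $\ell_*(\CP_+)$ is spanned by the homogeneous $\phi(v,x)\in\mathbb Q_p[v,x]$ for which $\phi(1,-)$ maps $\Z$ to $\Z_p^\wedge$, where $x$ is the bottom class. This is the usual description by binomial coefficients. Its map to $\ell_*((K_2)_+)$ kills the ideal $I$ generated by the $\phi(v,px)$ with $\phi(v,0)=0$.

For $\phi$ of degree $2m$, let $\delta\phi=(\phi^p-v^m\phi)/p$, which is again in the ring. The operation $\delta$ preserves the set of generators of $I$, and so it preserves $I$, by the usual sum and product formulas. Now $I$ contains $px$ and $(\delta x)(v,px)=p^{p-1}x^p-vx$. Hence it contains $vx$ and $\delta^k(vx)=v^{p^k}\delta^kx$. If $j=\sum j_kp^k$ in base $p$, let $\gamma_j$ be the slant product with $\prod(\delta^kx)^{j_k}$. This class reduces to a unit times $x^j/j!$ in integral homology.
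\end{proof}

\begin{prop}\label{chain}
There are $e_{m,t}\in\ell^{\ev}$, $0\le t\le m$, with $e_{m,0}\doteq\partial\alpha_{p^m}$ and $\bar e_{m,t}\doteq y^{p^m-p^t}z_t$ for $t\ge1$, such that
\begin{equation}\label{erel}
pe_{m,t}=v^{N_t}e_{m,t+1}+uv\,e_{m-1,t-1}^p.
\end{equation}
Here $u$ is a unit depending on $m$ and $t$, and terms out of range are zero.
\end{prop}

Since $ve_{m,0}=0$, induction on $t$ in (\ref{erel}) gives
\begin{equation}\label{height}
v^{p^t}e_{m,t}=0\quad\text{and}\quad v^{h_t}\iota e_{m,t}=0.
\end{equation}
For the second formula, multiply (\ref{erel}) by $v^{h_t-1}$, and use $p=v\tau$ and $h_{t+1}=h_t-1+N_t$.

\begin{proof}
Take $e_{0,0}=\partial\alpha_1$, and $e_{1,t}=\eps_t(2)$ if $p=2$. We use induction on $m$, with the additional hypothesis that $v\iota e_{m,t}=v\theta e_{m-1,t-1}$ for $t\ge2$. Write $e_t=e_{m,t}$ and $n=p^{m+1}$. We construct $e'_{t+1}=e_{m+1,t+1}$ from $e_t$, for $t=m,m-1,\ldots,0$ in turn.

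Let $b=ve_{m-1,t-1}^p$, which is zero for $t\le1$. We claim that $\theta(ub)$ is a $p$-adic multiple of $pv\iota(e_t^p)$. For $t\ge2$, the additional hypothesis gives $\cP(ub)=\cP(u)(b+vse_t)^p$. Here $\cP(u)\in u^p+\Z_p^\wedge vs$ and $(vs)^2=pvs$. So $\theta(ub)$ is $v\iota$ of a form of degree $p$ in $b$ and $e_t$, in which the coefficient of $e_t^p$ is divisible by $p$. By (\ref{height}), $v^{N_t}$ kills $b$ and $e_t$, so (\ref{erel}) gives $b^ie_t^{p-i}=(p/u)^ie_t^p$. This proves the claim.

Apply $\theta$ to (\ref{erel}). The cross terms in (\ref{add}) vanish, as $v^{N_t}b=0$. Thus $\theta(pe_t)=v^{N_{t+1}}\iota e'_{t+2}+\theta(ub)$, and Lemma \ref{delta} yields $e'_{t+1}$ and a unit $u'$ with
\begin{equation}\label{step}
pe'_{t+1}=v^{N_{t+1}}e'_{t+2}+u've_t^p,\qquad v\iota e'_{t+1}=v\theta e_t.
\end{equation}

If $t+1\ge k_0$, Lemma \ref{red} shows that $e'_{t+1}$ has the required reduction up to a boundary. By Lemma \ref{bdry}(b), we can remove the boundary by subtracting a class $\partial\omega$ and, if $p=2$, possibly a class $\eps_1(n')$. Half the grading is $1$ mod $p^{k_0}$, so $p\omega=0$ and $\nu(n')=1$. These classes are therefore killed by $p$ and by $v\iota$, and (\ref{step}) is preserved.

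It remains to define $e'_0$. By Lemma \ref{bottom}(a) and (b), $v^{p-1}e'_1=\kappa p\,\partial\alpha_n$ for some integer $\kappa$. Put $e'_0=\kappa\,\partial\alpha_n$. If $p=2$, then $e'_1-\kappa\eps_1(n)$ lies in $\ker v=\partial H^{2n+3}(K_2;\Z)$, which is killed by $2$, and we replace $e'_1$ by $\kappa\eps_1(n)$.

We finish by showing that $\kappa$ is a unit. Suppose $p\mid\kappa$. For odd $p$, the class $\gamma_{n-p}e'_1$ is killed by $v^{p-1}$, because $p^2$ kills $\gamma_{n-p}\alpha_n\in H^{2p+1}(K_2;\Z)$. For $p=2$, we have $v^2e'_2=2\kappa\eps_1=\frac\kappa2v^2\eps_3$, so $\gamma_{n-4}(e'_2-\frac\kappa2\eps_3)$ is killed by $v^2$; and $[\gamma_{n-4}\eps_3]=0$ since $v\iota\eps_3=0$. Both cases contradict Lemma \ref{bottom}(c).
\end{proof}

From now on $z_t$ also denotes $e_{t,t}\in\ell^*$, and $z^{(c)}$ the corresponding product. Thus $pz_t\doteq vz_{t-1}^p$.

\begin{proof}[Proof of Theorem \ref{extthm}]
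Fix a root $\la n,c,k\ra$ with $k\ge1$, and choose $m$ with $p^m>n$. We first attach a class of the form $e_{m',t}\pi$ to each descendant $\la n',c',t\ra$ of $\la p^m,0,k\ra$, beginning with $e_{m,k}$ at the top. If a symbol has class $e_{m',t}\pi$, give its right child $e_{m',t-1}\pi$, and give its left child $u\,e_{m'-1,t-1}^p\pi$, with $u$ from (\ref{erel}). Multiplying (\ref{erel}) by $\pi$ proves (\ref{rel}) for right children. It also does so for left children, since their $\pi$ has a factor $e_{m',t}$, which kills $v^{N_t}$. At the top there is the term $v^{N_k}e_{m,k+1}$.

Now apply $x\mapsto z^{(c)}\gamma_jx$ with $j=p^m-n$. A root is not a right child, so $\nu(j)=k$ or $\nu(c)=k$. In either case this operator is killed by $v^{p^k}$, and the extra term at the top disappears. The coefficients $\binom aj$ which occur are units, since $p^k\mid j$ and the digits of $a$ in positions $k,\ldots,m-1$ are all $p-1$. We obtain classes for the descendants of $\la n,c,k\ra$, which satisfy (\ref{rel}) and have the stated reductions. Likewise $\gamma_j\alpha_{p^m}\doteq\alpha_n$.

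By (\ref{height}), these classes are killed by $v^{p^t}$ and by $v^{h_t}\iota$. If $c+c'>0$, then $\pi$ or $z^{(c)}$ is a reduced class, and so they are killed by $v^{h_t}$, by Lemma \ref{G}(c).
\end{proof}

\section{The remaining differentials}\label{diffsec}

\begin{thm}\label{diff}
{\rm(a)} The space $Z_\infty^{\ev}$ is spanned by the monomials $y^a\tau^jz^{(b)}$ of level at most $\nu(a)$. These, and the others with $\nu(a)+1\ge r$, span $Z_r^{\ev}$. The space $D_r^{\od}$ is spanned by the $q_{n,c,t}$ with $t>\nu(n)$ and $\nu(n)+1\le r$.

{\rm(b)} The space $D_r^{\ev}$ is spanned by the permanent monomials whose level $t$ satisfies $h_t\le r$.
\end{thm}

\begin{proof}
(a) Up to units, the monomials of level at most $\nu(a)$ are the classes $[f\la n,c,t\ra]$ with $t\ge k_0$, so they are permanent. For any other even monomial, Theorem \ref{rho} gives
$$d_{k+1}(y^a\tau^jz^{(b)})\doteq q_{a,b,j+k+1},\qquad k=\nu(a).$$
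The targets are the basis elements $q_{n,c,t}$ with $t>\nu(n)$, each occurring once. The statement follows by induction on $r$.

(b) Let $D'_r$ be the proposed span. Then $D'_r\subset D_r^{\ev}$ by Theorem \ref{extthm}. Write $\chi$ for the Poincar\'e series in a variable $x$, and let
$$\Phi=\sum_{r\ge1}x^{-r|\tau|}\chi(Z_\infty^{\ev}/D_r^{\ev}).$$
This is a Laurent series, since it records the lengths of $vG^{\ev}$. The isomorphisms $d_r$ give
$$x\,\chi(\cH^{\od}/Z_\infty^{\od})=\sum_{r\ge2}x^{-r|\tau|}\chi(D_r^{\ev}/D_{r-1}^{\ev})=x^{-|\tau|}\chi(Z_\infty^{\ev})+(x^{-|\tau|}-1)\Phi.$$
By (a), $\cH^{\od}/Z_\infty^{\od}$ has as basis the $q_{n,c,t}$ with $t\le\nu(n)$, and
$$|q_{n,c,t}|+1=|\la n,c,t\ra|-h_t|\tau|.$$
So the same equations hold for the $D'_r$ and their Laurent series $\Phi'$. Hence $\Phi=\Phi'$, and every inclusion is an equality.
\end{proof}

\begin{cor}\label{gen}
Let $T$ be the submodule of $\ell^{\ev}$ killed by $p$ and $v$. Then $\ell^{\ev}=\im f+T$, and $\iota$ is injective on $\ell^{\od}$.
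\end{cor}

\begin{proof}
Let $\omega$ be an even integral class such that $\bar\omega$ lifts to $G^*$. By Theorem \ref{diff}(a) and Lemma \ref{bdry}(b), $\bar\omega$ is the reduction of an element of $\im f+\partial H^{\od}(K_2;\Z)$. By (I2), this element lies in $\im f+T$, and it lifts $\omega$ itself. It follows that $\ell^{\ev}=\im f+T+v\ell^{\ev}$, which gives the first statement. It also follows that $\iota\partial\omega=0$ implies $\partial\omega=0$. So $\iota$ is injective on $\ker v\subset\ell^{\od}$, and hence on $\ell^{\od}$.
\end{proof}

\section{No other relations}\label{endsec}

In this section we prove Theorems \ref{oddthm} and \ref{evthm}. One relation in $S_{k,l}$, namely $pz_{k_0,l}=0$, requires an argument.

\begin{lem}\label{kill}
For every power sequence and every $k\ge0$, the class $Y_kz_k^p$ is congruent mod $v^k$ to an element of $\ker v^{h_k}\subset G^*$. Consequently $v(\partial Y_k)z_k^p=0$.
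\end{lem}

\begin{proof}
The case $k=0$ is clear. For $k\ge1$, let $x=Y_{k-1}^pz_k\in(G/v^k)^*$. By (\ref{Leib}), the relation $pz_k\doteq vz_{k-1}^p$, and induction, $\partial x\equiv0$ mod $v^k$. So $x$ lifts to $\hat x\in(G/v^{2k})^*$. Next, $v\tau x\doteq vY_{k-1}^pz_{k-1}^p$, and $(Y_j^p)$ is also a power sequence. Cancelling $v$ and using induction, we find that
\begin{equation}\label{taux}
\tau x\text{ is congruent mod }v^{k-1}\text{ to an element of }\ker v^{h_{k-1}}.
\end{equation}

Let $U\subset G^{\ev}$ be the $R$-submodule generated by $\ker v$ and the $\iota f\la n,c,t\ra$ with $t\le k$. By Theorem \ref{extthm} and (\ref{rel}),
$$v^{h_k}U=0\quad\text{and}\quad\tau U\subset\ker v^{h_{k-1}}+v^{k-1}G^*.$$
By Theorem \ref{diff}(a), $Z_{k+1}^{\ev}$ is spanned by monomials, and those of level at most $k$ are classes of elements of $U$. All boundaries also lift to $U$.

Write $\hat x=e+v^ix_i$ with $e\in U$, $x_i\in(G/v^{2k-i})^*$, and $i\le k-1$ maximal. Then $[x_i]\in Z_{k+1}$. Suppose $i<k-1$. After changing $e$, we may assume that the monomials of $[x_i]$ have level greater than $k$, and $[x_i]\ne0$ by maximality. So $\tau[x_i]\notin D_{h_k-1}$, by Theorem \ref{diff}(b). On the other hand, (\ref{taux}) shows that $v^i\tau x_i$ is congruent mod $v^{i+1}$ to an element of $\ker v^{h_{k-1}}$. That element has the form $v^i\eta$, with $\tau[x_i]-[\eta]\in D_i$. Hence $\tau[x_i]\in D_{h_{k-1}+i}$. This is a contradiction, since $h_k-h_{k-1}=N_{k-1}-1\ge k-1>i$.

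Thus $i=k-1$. The class $[x_iz_k^{p-1}]\in Z_{k+1}$ is killed by $\tau^{k+1-k_0}$, so its monomials have level at most $k$. Hence $x_iz_k^{p-1}$ is congruent mod $v$ to some $e'\in U$, and $xz_k^{p-1}\equiv ez_k^{p-1}+v^{k-1}e'$ mod $v^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{oddthm}]
Let $n,b>0$ with $1\le k=\nu(n)<l=\nu(b)$. For $k\le t\le l$, choose $w_t\doteq z_tz^{(b-p^t)}$ in $\ell^*$ so that $pw_t=vw_{t-1}$ for $t>k$. Put
$$g_t=\rho_n*w_t,\qquad k<t\le l.$$
Then $v^{k+1}g_t=0$ and $v\iota g_t=v\rho_nw_t$, and so $\iota(pg_t)=p\rho_nw_t=v\rho_nw_{t-1}$. For $t=k+1$ this is zero by Lemma \ref{kill}, as $z_k^p$ divides $w_k$. Since $\iota$ is injective on $\ell^{\od}$, we get $pg_{k+1}=0$, and $pg_t=vg_{t-1}$ for $t>k+1$. The $g_t$ therefore define a map to $\ell^{\od}$ from $qy^{n-p}z^{(b-p^l)}S_{k,l}$. As $n$ and $b$ vary, these are the summands in the theorem.

A nonzero element of their sum is a sum of distinct terms $v^ig_t$, with $i\le k$ and coefficients in $\{1,\ldots,p-1\}$. If it maps to zero, the terms with least $i$ give a combination of the $[g_t]$ which lies in $D_i$. Up to units, the $[g_t]=[\rho_n][w_t]$ are distinct monomials with $\nu(n)+1>i$, contradicting Theorem \ref{diff}(a). So the sum maps isomorphically onto a submodule $S$.

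Suppose $x\in\ell^{\od}$ and $v^{r+1}x=0$, with $r\ge1$. Write $v^rx=\partial\omega$. Then $[\bar\omega]$ lies in $Z_{r+1}$ and vanishes on $\CP$. Modulo $Z_\infty$ it is thus a combination of classes $y^n[w_t]$ with $t>k\ge r$. We have $\partial(y^n\bar w_t)=v^k\iota g_t$, so $v^rx\in v^rS$ by the injectivity of $\iota$. Induction on $r$ gives $\ell^{\od}=S+\ker v$. Finally, $\ker v=\partial H^{\ev}(K_2;\Z)$ is trivial by (I2), and a vector space complement to $S\cap\ker v$ in it is a complement to $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{evthm}]
We first show that $\partial\alpha_n$ has order $p^{k+1}$, where $k=\nu(n)\ge1$. Otherwise $p^k\alpha_n$ lifts to some $x\in\ell^{\od}=S+\ker v$, and $\bar x=0$. The $[g_t]$ are independent and $pS\subset vS$, so $x$ is congruent mod $v$ to a class $\partial\omega$. Then $\beta P^1\bar\omega\doteq\beta y^n$, so a unit multiple of $y^n$ differs from $P^1\bar\omega$ by the reduction of an integral class. This is impossible, since integral classes of $K_2$ are torsion and vanish on $\CP$.

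By Corollary \ref{gen}, it suffices to prove that $f$ is injective. An element of $\bM$ is a sum of distinct terms $v^i\la n,c,t\ra$ with coefficients in $\{1,\ldots,p-1\}$, where $i<p^t$, and $i<h_t$ if $c>0$. Suppose that $f$ kills a nonempty sum of this kind. No term has $i=0$, since the generators have independent reductions in $H$. No term has $0<i<h_t$, since $\iota f$ kills the terms with $i\ge h_t$, and the remaining terms with least $i$ would contradict Theorem \ref{diff}(b). So every term has $c=0$.

Multiply by $v^r$, where $r$ is the largest value of $p^t-1-i$. By (\ref{rel}), $v^{p^t-1}\la n,0,t\ra=p^t\la n,0,0\ra$. What remains is therefore $a\la n,0,0\ra$ with $0<a<p^{\nu(n)+1}$, for the one value of $n$ allowed by the grading. Its image under $f$ is nonzero by the first paragraph, a contradiction.
\end{proof}

\end{document}
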